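\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{thmABC}{Theorem}
\newtheorem{lemABC}{Lemma}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\renewcommand{\thelemABC}{\Alph{lemABC}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\SH}{\mathrm{H}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
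\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\con}{\mathrm{con}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Four}{\mathrm{Four}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Half}{\mathrm{Half}}

\title{An obstruction to integral Fourier transforms on Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over every algebraically closed field of characteristic $\neq 2$ which is not algebraic over a finite field, we show that there are Jacobians of every dimension $g\geq 3$ whose Chow ring modulo torsion has no divided powers and is not stable under the Fourier transform. This answers a question of Moonen and Polishchuk. Almost all plane quartics over $\Q$ give examples over $\overline{\Q}$.

\begin{center} 2020 \textit{Mathematics Subject Classification.} Primary: 14C25; Secondary: 14C15, 14H40, 14K15.\end{center}
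\end{abstract}

\maketitle

\section{Introduction}

\noindent If $M$ is an abelian group, an element of $M_\Q:=M\otimes\Q$ is called \emph{integral} when it lies in the image of $M$.

\medskip
\noindent Throughout, $k$ is an algebraically closed field and $K$ an arbitrary field, both of characteristic $\neq 2$. We let $\bar K$ be an algebraic closure of $K$ and set $\pi_1(K):=\mathrm{Aut}(\bar K/K)$.

\subsection{Fourier transforms and divided powers}
Let $A$ be a principally polarized abelian variety of dimension $g$ over $k$, and let $\theta\in\CH^1(A)$ be the class of a symmetric line bundle defining the polarization. The Chern character of the Poincar\'e bundle defines the Fourier transform
$$\cF:\CH(A)_\Q\xrightarrow{\ \sim\ }\CH(A)_\Q.$$
It satisfies $\cF^2=(-1)^g[-1]^*$ and $\cF(xy)=(-1)^g\cF(x)*\cF(y)$, where $*$ is the Pontryagin product \cite{B83}. In cohomology, $\cF$ preserves the integral lattice, and integral classes of positive even degree have divided powers. The corresponding statements for cycles are:

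\medskip
\begin{center}
\begin{tabular}{ll}
$\Four(A)$ & $\cF(x)$ is integral for every $x\in\CH(A)$;\\
$\PD(A)$ & $x^n/n!$ is integral for every $x\in\CH^{>0}(A)$ and $n\geq 1$;\\
$\Half(A)$ & $\theta^2/2$ is integral.
\end{tabular}
\end{center}

\medskip
\noindent One has
\begin{equation}\label{Eq:Implications}
\Four(A)\Rightarrow\PD(A)\Rightarrow\Half(A).
\end{equation}
Indeed, for $x\in\CH^{>0}(A)$ the $0$-dimensional component of $\cF(x)$ has degree $0$. Integral cycles with this property have divided powers for $*$ by \cite[Cor.~1.8]{MP}, which gives the first implication. The second is trivial.

\subsubsection{The question}
The problem of divided powers on $\CH^{>0}(A)$ was raised by Kahn, and Esnault \cite{Es} showed that they need not exist over a non-closed field. Moonen and Polishchuk gave a Jacobian over a non-closed field on which $\cF$ does not preserve integral cycles. They asked whether the obstruction is purely arithmetic, that is, whether $\Four(J)$ holds for every Jacobian $J$ over an algebraically closed field \cite[\S 3.2]{MP}; see also \cite{To21}, \cite{BdGF}.

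\subsubsection{What is known}
The answer is positive for hyperelliptic Jacobians \cite{MP}. Integral Fourier transforms also exist after inverting an explicit factorial \cite{HHLMMM}, and on \'etale Chow groups, away from the characteristic and up to $2$-torsion \cite{Ka}.

In the other direction, Engel, de Gaay Fortman and Schreieder \cite{EGFS} proved that, for a very general complex $A$ with $g\geq 4$, the \emph{cohomology class} of $\theta^2/2$ is not algebraic; see \cite{ES} for other primes. This obstruction vanishes on Jacobians, and on all $A$ with $g=3$: in both cases the cohomology classes of the $\theta^n/n!$ are algebraic, and so is the cohomological Fourier transform \cite{BdGF}. To our knowledge, no counterexample to any of the three statements was known among Jacobians, or in dimension $3$, or over $\overline{\Q}$.

\subsection{Statements}

\subsubsection{}
Our first result answers the question of Moonen and Polishchuk in every genus and over every algebraically closed field of characteristic $\neq 2$.

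\begin{thmABC}\label{ThA}
For $g\geq 1$, the following are equivalent.
\begin{enumerate}[(1)]
\item $\Four(J)$ holds for the Jacobian $J$ of every smooth projective curve of genus $g$ over $k$.
\item $\PD(J)$ holds for all these Jacobians.
\item $\Half(J)$ holds for all these Jacobians.
\item Either $g\leq 2$, or $k$ is algebraic over a finite field.
\end{enumerate}
\end{thmABC}

\subsubsection{}
The new implication is (3) $\Rightarrow$ (4). It comes from a criterion which involves only the Galois action on the $2$-torsion and the reduction at one place. Write $\rho$ for the geometric Picard number and $b_2$ for the second Betti number.

\begin{thmABC}\label{ThB}
Let $A$ be a principally polarized abelian variety of dimension $g\geq 3$ over $K$. Assume that $\pi_1(K)\to\Sp(A[2])$ is surjective, and that $K$ has a discrete valuation for which one of the following holds.
\begin{enumerate}[(i)]
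\item $K$ has characteristic $0$, the residue field is perfect of characteristic $2$, and $A$ has good ordinary reduction.
\item The residue characteristic is not $2$ and $A$ has semi-abelian reduction, with toric rank $r$ and abelian part $B$, where either $r\geq 2$, or $r=1$ and $\rho(B)<b_2(B)$.
\end{enumerate}
Then, for every algebraically closed field $k\supset K$,
$$\theta^2\notin 2\,\CH^2(A_k)+\CH^2(A_k)_{\tors}.$$
In particular $\Half(A_k)$, $\PD(A_k)$ and $\Four(A_k)$ all fail.
\end{thmABC}

\noindent Algebraically trivial cycles form a divisible group, so the non-divisibility persists modulo algebraic equivalence.

\subsubsection{Plane quartics}
Over $\Q$, the assumptions of Theorem \ref{ThB} are typically satisfied, and they can be checked on a given curve.

\begin{corollary}\label{Cor}
\leavevmode
\begin{enumerate}[(1)]
\item Order ternary quartic forms over $\Z$ by the largest absolute value of their coefficients. For a set of forms of density $1$, the form defines a smooth curve whose Jacobian $J$ satisfies none of $\Half(J_{\overline\Q})$, $\PD(J_{\overline\Q})$, $\Four(J_{\overline\Q})$.
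\item One such curve is
$$x^3y-x^2y^2+x^2z^2+xy^3-xyz^2-xz^3-y^4+y^3z-y^2z^2-yz^3=0.$$
\end{enumerate}
\end{corollary}

\begin{remark}
\leavevmode
\begin{enumerate}[a)]
\item In Theorem \ref{ThB}, surjectivity modulo $2$ cannot be replaced by openness of the $2$-adic image. Hyperelliptic Jacobians can have open image, and they satisfy $\Half$ \cite{Co}.
\item For a curve $C$ of genus $3$, the cycle $\theta^2$ is algebraically equivalent to $[C]+[-1]_*[C]$. Theorem \ref{ThB} then says that the Ceresa cycle is not divisible by $2$, even modulo torsion and algebraic equivalence. For very general $C$, non-divisibility by some power of $2$ is due to Totaro \cite{To16}.
\item We do not treat fields of characteristic $2$.
\end{enumerate}
\end{remark}

$$***$$

\noindent In Section \ref{Sec:Strategy} we split Theorem \ref{ThB} into two statements about the coniveau of $\SH^3(A_{\bar K},\F_2)$, remove the torsion from the problem, and prove a lemma on the symplectic group over $\F_2$. In Section \ref{Sec:Proofs} we prove the two statements, the first by computing in a Heisenberg group and the second by degeneration. In Section \ref{Sec:Spec} we use Hilbert irreducibility to deduce Theorem \ref{ThA} and Corollary \ref{Cor}.

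\section{Cycles modulo $2$ and strategy of the proof}\label{Sec:Strategy}

\subsection{Notation}\label{Sec:Notation}
Cohomology is \'etale cohomology, or continuous group cohomology, with coefficients in $\F_2$. For a smooth connected variety $Y$ over $k$, set
$$N^1\SH^i(Y):=\ker[\SH^i(Y)\to\SH^i(k(Y))].$$
This subspace is preserved by every automorphism of the scheme $Y$, whether $k$-linear or not.

Let $A$ be a principally polarized abelian variety of dimension $g\geq 3$ over $K$. Put $\bar A:=A_{\bar K}$ and $V:=\bar A[2]$, with Weil pairing $\langle\ ,\ \rangle$, so that $\SH^*(\bar A)=\bigwedge^*V^\vee$. Since $\mathrm{Pic}^0(\bar A)$ is divisible, the image of $\theta$ in $\CH^1(\bar A)/2$ depends only on the polarization and is fixed by $\pi_1(K)$. We also write $\theta$ for its image in $\SH^2(\bar A)$, which is the form $\langle\ ,\ \rangle$.

Fix a symplectic basis $e_1,f_1,\dots,e_g,f_g$ of $V$, and set
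$$W_i:=\F_2e_i\oplus\F_2f_i,\qquad \omega_i:=e_i\wedge f_i.$$
The subgroup $(\Z/3)^g\subset\prod_i\Sp(W_i)$ has odd order, and its invariants in $\bigwedge^*V=\bigotimes_i\bigwedge^*W_i$ are generated by the $\omega_i$. There are none in degree $3$. Therefore
\begin{equation}\label{Eq:NoTrivial}
\textstyle\bigwedge^3V\simeq\SH^3(\bar A)\ \text{ has no trivial composition factor as an $\Sp(V)$-module.}
\end{equation}

\subsection{Strategy for the proof of Theorem \ref{ThB}}

\subsubsection{The main lemmas}
A relation $\theta^2=2z+\tau$ on $A_k$, with $\tau$ torsion, spreads out over a smooth $\bar K$-variety and can be restricted to a closed point. So we may assume $k=\bar K$. Theorem \ref{ThB} then follows from the next two lemmas.

\begin{lemABC}\label{LemA}
Assume that $\pi_1(K)\to\Sp(V)$ is surjective and that $\Half(\bar A)$ holds. Then $N^1\SH^3(\bar A)=\SH^3(\bar A)$.
\end{lemABC}

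\begin{lemABC}\label{LemB}
Assume (i) or (ii) of Theorem \ref{ThB}. Then $N^1\SH^3(\bar A)\neq\SH^3(\bar A)$.
\end{lemABC}

\noindent The idea of proving non-divisibility from the Galois stability of $N^1\SH^3$ is due to Bloch and Esnault \cite{BE}; see also \cite{Sc}, \cite{To16}. In those papers it is applied to homologically trivial cycles. Here we apply it to $\theta^2$, which is homologically trivial only modulo $2$, and we compute the resulting extension of Galois modules in terms of $V$ alone. A related topological phenomenon is the denominator $2$ in Morita's extension of the Johnson homomorphism \cite{Mo}; we do not use it.

\subsubsection{Removing the torsion}
We need the following consequence of Bloch--Ogus theory and the Merkurjev--Suslin theorem.

\begin{fact}[{\cite[\S 1]{CTSS}}]\label{Fact:MS}
For a smooth connected variety $Y$ over $k$, the group $\CH^2(Y)[2]$ is a subquotient of $\SH^3(Y)$, compatibly with automorphisms of the scheme $Y$.
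\end{fact}

\begin{lemma}\label{Lem:Torsion}
Under the assumptions of Lemma \ref{LemA}, one has $\theta^2\in2\,\CH^2(\bar A)$.
\end{lemma}

\begin{proof}
Torsion of odd order is $2$-divisible. So, for some $n$, the class of $\theta^2$ lies in the image $M$ of $\CH^2(\bar A)[2^n]\to\CH^2(\bar A)/2$. The $\pi_1(K)$-module $\CH^2(\bar A)[2^n]$ is a successive extension of submodules of $\CH^2(\bar A)[2]$. By Fact \ref{Fact:MS} and (\ref{Eq:NoTrivial}), it is finite and has no trivial composition factor. Hence $M$ has no non-zero invariant. As the class of $\theta^2$ is invariant, it is zero.
\end{proof}

\subsubsection{A lemma on isotropic subspaces}\label{Sec:Isotropic}
Let $\cI$ be the set of $3$-dimensional totally isotropic subspaces of $V$. The group $\Sp(V)$ acts transitively on it, by Witt's theorem. We write $[a,b,c]$ for the element of $\cI$ with basis $a,b,c$. Define two linear maps on the permutation module $\F_2[\cI]$:
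$$\pl:\F_2[\cI]\to{\textstyle\bigwedge^3V},\qquad \pl([a,b,c]):=a\wedge b\wedge c,$$
$$\mu:\F_2[\cI]\to\F_2,\qquad \mu(U):=\#\{i\mid \text{the projection } U\to W_i\text{ is surjective}\}\bmod 2.$$
The map $\pl$ is $\Sp(V)$-equivariant. The map $\mu$ is invariant under those elements of $\Sp(V)$ which permute the $W_i$.

\begin{lemma}\label{Lem:Sp}
\leavevmode
\begin{enumerate}[(1)]
\item The annihilator of $\mathrm{im}(\pl)$ in $\bigwedge^3V^\vee$ is $\theta\wedge V^\vee$.
\item The map $\mu$ does not vanish on $\ker(\pl)$.
\item Let $R\subset\F_2[\cI]$ be an $\Sp(V)$-submodule such that
$$R\cap\ker(\pl)=\ker(\mu)\cap\ker(\pl).$$
Then $\pl(R)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\neq j$ and a basis vector $v$ outside $W_i\oplus W_j$, set
$$r(v;i,j):=[v,e_i+e_j,f_i+f_j]+[v,e_i,f_j]+[v,e_j,f_i].$$
Then $\pl(r(v;i,j))=v\wedge(\omega_i+\omega_j)$ and $\mu(r(v;i,j))=2+0+0=0$.

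\medskip
\noindent (1) The transpose of $x\mapsto\theta\wedge x$ is the contraction
$$\con:{\textstyle\bigwedge^3V}\to V,\qquad a\wedge b\wedge c\mapsto\langle a,b\rangle c+\langle a,c\rangle b+\langle b,c\rangle a.$$
So we have to show $\mathrm{im}(\pl)=\ker(\con)$. The inclusion $\subset$ is clear. A monomial in the basis vectors either comes from an element of $\cI$, or has the form $v\wedge\omega_i$, and $\con(v\wedge\omega_i)=v$. Thus $\ker(\con)$ is spanned by the monomials of the first kind and the elements $v\wedge(\omega_i+\omega_j)$. All of these lie in $\mathrm{im}(\pl)$.

\medskip
\noindent (2) For an odd integer $m$ with $3\leq m\leq g$, set
$$\Omega_m:=\omega_1+\dots+\omega_m,\qquad r_m:=r(e_1;2,3)+r(e_1;4,5)+\dots+r(e_1;m-1,m),$$
so that $\pl(r_m)=e_1\wedge\Omega_m$. Consider the following elements of $\Sp(W_1\oplus W_2)\subset\Sp(V)$:
\begin{itemize}[label=-]
\item $\gamma_1,\gamma_2\in\Sp(W_1)$, with $\gamma_1e_1=f_1$ and $\gamma_2e_1=e_1+f_1$;
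\item $\gamma_3$, which exchanges $(e_1,f_1)$ and $(e_2,f_2)$;
\item $\gamma_4:(e_1,f_1,e_2,f_2)\mapsto(e_1+e_2,\ f_1,\ e_2,\ f_1+f_2)$.
\end{itemize}
Set $s_m:=\gamma_1r_m+\gamma_2r_m+\gamma_3r_m+\gamma_4r_m$. Each $\gamma_j$ fixes $\Omega_m$, hence
$$\pl(s_m)=\big(f_1+(e_1+f_1)+e_2+(e_1+e_2)\big)\wedge\Omega_m=0.$$
Since $\gamma_1,\gamma_2,\gamma_3$ permute the $W_i$, one has $\mu(s_m)=\mu(\gamma_4r_m)$. For $i\geq 4$, the three terms of $\gamma_4r(e_1;i,i+1)$ surject onto $2$, $0$ and $0$ of the planes respectively. Finally,
$$\gamma_4r(e_1;2,3)=[e_1+e_2,\,e_2+e_3,\,f_1+f_2+f_3]+[e_1+e_2,\,e_2,\,f_3]+[e_1+e_2,\,e_3,\,f_1+f_2],$$
and these terms surject onto $3$, $0$ and $2$ of the planes. Therefore
\begin{equation}\label{Eq:Relation}
\pl(s_m)=0,\qquad\mu(s_m)=1.
\end{equation}

\medskip
\noindent (3) Suppose that $Q:=\pl(R)$ is non-zero. We first show that $e_1\wedge\Omega_m\in Q$ for some odd $m$ with $3\leq m\leq g$.

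For $v\in V$, let $\iota_v$ be the contraction with $\langle v,-\rangle$. The transvection attached to $v$ acts on $\bigwedge^*V$ by $\xi\mapsto\xi+v\wedge\iota_v\xi$, and $\iota_v\xi\in\bigwedge^*(v^\perp)$. Transvections generate $\Sp(V)$, so by (\ref{Eq:NoTrivial}) there are $\xi\in Q$ and $v\in V$ with $v\wedge\iota_v\xi\neq0$. Using the action of $\Sp(V)$, we may assume $v=e_1$. Thus $Q$ contains $e_1\wedge\beta$ for some non-zero $\beta\in\bigwedge^2V'$, where $V':=W_2\oplus\dots\oplus W_g$. It then contains $e_1\wedge w\wedge\iota_w\beta$ for every $w\in V'$. There are two cases.
\begin{itemize}[label=-]
\item One of these elements is non-zero. It is then the image of an element of $\cI$, so $Q=\mathrm{im}(\pl)$ and we can take $m=3$.
\item They all vanish. Then the non-zero endomorphism $w\mapsto\iota_w\beta$ of $V'$ preserves every line, so it is the identity, and $\beta=\omega_2+\dots+\omega_g$. As $(g-1)e_1=\con(e_1\wedge\beta)=0$, the integer $g$ is odd and we can take $m=g$.
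\end{itemize}

Now choose $n\in\ker(\pl)$ with $r_m+n\in R$. By assumption, $\ker(\pl)/(R\cap\ker(\pl))$ has at most two elements, so $\Sp(V)$ acts trivially on it. Hence $\gamma r_m+n\in R$ for every $\gamma\in\Sp(V)$. Summing over $\gamma_1,\dots,\gamma_4$ gives $s_m\in R$. By (\ref{Eq:Relation}), this contradicts the assumption on $R$.
\end{proof}

\section{Heisenberg groups and degenerations}\label{Sec:Proofs}

\subsection{Heisenberg groups}
We keep the notation of Subsection \ref{Sec:Notation}. Let $L$ be a symmetric line bundle on $\bar A$ with class $\theta$, and let $q:X\to\bar A$ be the complement of the zero section in its total space. The Gysin sequence reads
$$\SH^1(\bar A)\xrightarrow{\ \theta\ }\SH^3(\bar A)\xrightarrow{\ q^*\ }\SH^3(X)\xrightarrow{\ \res\ }\SH^2(\bar A)\xrightarrow{\ \theta\ }\SH^4(\bar A).$$
Set $\cE:=\res^{-1}(\F_2\theta)\subset\SH^3(X)$.

\subsubsection{Divisibility and coniveau}

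\begin{lemma}\label{Lem:Coniveau}
If $\theta^2\in2\,\CH^2(\bar A)$, there exists $\alpha\in N^1\SH^3(X)$ with $\res(\alpha)=\theta$.
\end{lemma}

\begin{proof}
Let $Y$ be the total space of $L$, and view $\bar A$ as its zero section. Let $D$ be a divisor on $\bar A$ with class $\theta$. Under the isomorphism $\CH^2(Y)\simeq\CH^2(\bar A)$, the class of $D$ corresponds to $\theta^2$. So there is an equality of codimension $2$ cycles on $Y$
$$D=2Z+\sum_j\mathrm{div}(h_j),$$
where $h_j$ is a non-zero rational function on a prime divisor $Y_j\subset Y$. Let $T\subsetneq Y$ be the union of $\bar A$, the $Y_j$ and the support of $Z$. The class of $D$ in $\SH^4_T(Y)$ is zero, while its class in $\SH^4_{\bar A}(Y)\simeq\SH^2(\bar A)$ is $\theta$. The exact sequence
$$\SH^3_{T\setminus\bar A}(X)\to\SH^4_{\bar A}(Y)\to\SH^4_T(Y)$$
then gives a class supported on $T\setminus\bar A$ with residue $\theta$.
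\end{proof}

\subsubsection{The fundamental group of $X$}
For $n$ a power of $2$, let $X_n$ be the $\G_m$-torsor attached to $L^n$. Raising to the $n$th power and using $L^{n^2}\simeq[n]^*L$ gives a finite \'etale cover $X_n\to X$ above $[n]$. It is Galois. Its group is a subgroup of the theta group of $L^n$ and a central extension of $\bar A[n]$ by the group of $n$th roots of unity. The commutator pairing of this extension is the Weil pairing \cite[\S 23]{Mu}. These covers form a tower; let $\Pi$ be its Galois group.

The map $X_{2n}\to X_n$ covers $[2]$ and has degree $2$ on the fibres. By the Gysin sequence, two consecutive pull-backs therefore kill every class of positive degree, and $\varinjlim\SH^{>0}(X_n)=0$. It follows that $\Pi$ is the maximal pro-$2$ quotient of $\pi_1(X)$, and that
$$\SH^*(\Pi)\xrightarrow{\ \sim\ }\SH^*(X).$$
Under this isomorphism, the Gysin sequence comes from the Hochschild--Serre spectral sequence of
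\begin{equation}\label{Eq:Heis}
1\to\Z_2(1)\to\Pi\to T_2\bar A\to1.
\end{equation}

Identify $\Z_2(1)$ with $\Z_2$. Lift $(e_i,f_i)$ to a symplectic basis of $T_2\bar A$, with coordinates $(\tilde x_i,\tilde y_i)$. A central extension of a free $\Z_2$-module is determined by its commutator pairing. So we may write $\Pi=T_2\bar A\times\Z_2$, with
$$(a,c)(a',c')=\Big(a+a',\ c+c'+\sum_i\tilde x_i(a)\tilde y_i(a')\Big).$$

\subsubsection{An explicit cocycle}
We use inhomogeneous cochains on $\Pi$. Juxtaposition denotes the cup product, and $a\odot b$ the pointwise product of two $1$-cochains. Let $x_i$, $y_i$, $x_i'$ and $z$ be the reductions modulo $2$ of $\tilde x_i$, $\tilde y_i$, $\binom{\tilde x_i}{2}$ and the central coordinate. Put $\vartheta:=\sum_ix_iy_i$; this cocycle is inflated from $T_2\bar A$, where it represents $\theta$. For homomorphisms $a,b:\Pi\to\F_2$, one has
$$\delta(a\odot b)=ab+ba,\qquad\delta x_i'=x_ix_i,\qquad\delta z=\vartheta.$$
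For homomorphisms $a,b,c,d:\Pi\to\F_2$, set
$$w(a,b,c,d):=a(b\odot c)d+ac(b\odot d)+(a\odot c)db+c(a\odot d)b,$$
and set $w_i:=x_i'y_iy_i+x_i(x_i\odot y_i)y_i$. Then
$$\delta w(a,b,c,d)=abcd+cdab,\qquad\delta w_i=x_iy_ix_iy_i.$$
Since $\delta(\vartheta z)=\vartheta\vartheta$, the cochain
$$u:=\vartheta z+\sum_iw_i+\sum_{i<j}w(x_i,y_i,x_j,y_j)$$
is a $3$-cocycle. All its terms except $\vartheta z$ are inflated from $T_2\bar A$, and $z$ restricts to the generator of $\SH^1(\Z_2(1))$. So the image of $u$ in the term $E_2^{2,1}=\SH^2(\bar A)$ of the spectral sequence of (\ref{Eq:Heis}) is $\theta$. In other words $\res(u)=\theta$, and
\begin{equation}\label{Eq:E}
\cE=q^*\SH^3(\bar A)\oplus\F_2u.
\end{equation}

\subsubsection{Evaluation on tori}
Let $t=(t_1,t_2,t_3)$ be a triple of commuting elements of $\Pi$ whose images in $V$ are linearly independent. These images span an element $U_t\in\cI$. Every element of $\cI$ arises in this way, because $\Sp(T_2\bar A)\to\Sp(V)$ is surjective. The chain $\sum_{\sigma\in S_3}[t_{\sigma(1)}|t_{\sigma(2)}|t_{\sigma(3)}]$ is a cycle modulo $2$ in the bar complex. For a $3$-cochain $\alpha$, let $\alpha(t)\in\F_2$ be its value on this cycle. If $\alpha$ is a cocycle, $\alpha(t)$ depends only on its class.

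\begin{lemma}\label{Lem:Eval}
One has $(q^*a)(t)=a(\pl(U_t))$ for $a\in\SH^3(\bar A)=\bigwedge^3V^\vee$, and $u(t)=\mu(U_t)$.
\end{lemma}

\begin{proof}
For a $1$-cochain $a$, put $\underline a:=(a(t_1),a(t_2),a(t_3))\in\F_2^3$. For any three $1$-cochains, $(abc)(t)=\det(\underline a,\underline b,\underline c)$. This gives the first formula.

Let $\nu_i:=\underline x_i\times\underline y_i\in\F_2^3$ be the cross product. Its coordinates are the pairings between the projections of $t_1,t_2,t_3$ to $W_i$. Thus $\nu_i\neq0$ if and only if $U_t\to W_i$ is surjective. Moreover $\sum_i\nu_i=0$, because $U_t$ is isotropic. It follows that
$$(\vartheta z)(t)=\Big(\sum_i\nu_i\Big)\cdot\underline z=0.$$
Also $(x_i'y_iy_i)(t)=0$, as this determinant has two equal rows.

To compute $w(a,b,c,d)(t)$, expand each of the four determinants along the row containing $\odot$. Write $a_n:=a(t_n)$, and so on. The terms coming from the first entry of that row add up to
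$$(a_1b_2+a_2b_1)(c_1d_3+c_3d_1)+(a_1b_3+a_3b_1)(c_1d_2+c_2d_1),$$
and similarly for the other two entries. Hence
$$w(x_i,y_i,x_j,y_j)(t)=\sum_{l\neq n}\nu_{i,l}\,\nu_{j,n}.$$
The right-hand side is the value at $(\nu_i,\nu_j)$ of the polar form of the quadratic form $S(a_1,a_2,a_3):=a_1a_2+a_1a_3+a_2a_3$. As $\sum_i\nu_i=0$, its sum over $i<j$ equals $\sum_iS(\nu_i)$. Adding the zero term $\sum_{i,n}\nu_{i,n}$, we get
$$u(t)=\sum_i\psi_i,\qquad\psi_i:=S(\nu_i)+\sum_nx_i(t_n)y_i(t_n)\nu_{i,n}+\sum_n\nu_{i,n}.$$

Clearly $\psi_i=0$ if $\nu_i=0$. Otherwise, let $v_1,v_2,v_3$ be the projections of $t_1,t_2,t_3$ to $W_i$. Up to a permutation of the indices, there are three cases.
\begin{itemize}[label=-]
\item $\nu_i=(0,0,1)$. Then $v_3=0$, and $\psi_i=0+0+1$.
\item $\nu_i=(1,1,0)$. Then $v_1=v_2$, and $\psi_i=1+0+0$.
\item $\nu_i=(1,1,1)$. Then $\{v_1,v_2,v_3\}=\{e_i,f_i,e_i+f_i\}$, and $\psi_i=1+1+1$.
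\end{itemize}
In each case $\psi_i=1$. Therefore $u(t)=\mu(U_t)$.
\end{proof}

\noindent By (\ref{Eq:E}) and Lemma \ref{Lem:Eval}, the rule $\ev(\alpha)(U_t):=\alpha(t)$ defines a linear map
$$\ev:\cE\to\F_2[\cI]^\vee,\qquad\ev(q^*a+\epsilon u)=a\circ\pl+\epsilon\mu.$$
It is injective. Indeed, suppose $a\circ\pl+\epsilon\mu=0$. Then $\epsilon=0$ by Lemma \ref{Lem:Sp} (2). So $a\in\theta\wedge V^\vee$ by Lemma \ref{Lem:Sp} (1), and $q^*a=0$.

\subsubsection{Proof of Lemma \ref{LemA}}
Set $\mathcal N:=\ev(\cE\cap N^1\SH^3(X))$. We claim that $\mathcal N$ is stable under $\Sp(V)$.

An element $\sigma\in\pi_1(K)$ acts on the scheme $\bar A$, and $\sigma^*L$ is a translate of $L$. Hence the composite of $\sigma$ with a suitable translation preserves the isomorphism class of $L$, and lifts to an automorphism $\varphi$ of the scheme $X$. The map $\varphi^*$ preserves $\cE$ and $N^1\SH^3(X)$. On the other hand, $\varphi$ induces an automorphism $\varphi_*$ of $\Pi$, well defined up to conjugation, and thus an element $\gamma\in\Sp(V)$. Translations act trivially on $\SH^1(\bar A)$, so the surjectivity assumption shows that every $\gamma\in\Sp(V)$ is obtained in this way. From $(\varphi^*\alpha)(t)=\alpha(\varphi_*t)$ we get $\ev(\varphi^*\alpha)=\ev(\alpha)\circ\gamma$ for $\alpha\in\cE$. This proves the claim.

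Let $R\subset\F_2[\cI]$ be the annihilator of $\mathcal N$. It is an $\Sp(V)$-submodule, and it contains $\ker(\mu)\cap\ker(\pl)$. By Lemmas \ref{Lem:Torsion} and \ref{Lem:Coniveau}, $\mathcal N$ contains an element of the form $a_0\circ\pl+\mu$. Hence $R\cap\ker(\pl)\subset\ker(\mu)$. Lemma \ref{Lem:Sp} (3) now gives $\pl(R)=0$.

Equivalently, $a\circ\pl\in\mathcal N$ for every $a\in\SH^3(\bar A)$. Since $\ev$ is injective, $q^*a\in N^1\SH^3(X)$. The extension $\bar K(X)/\bar K(\bar A)$ is purely transcendental, so it induces an injection on cohomology. Thus $a\in N^1\SH^3(\bar A)$. \qed

\subsection{Degenerations}

\subsubsection{Proof of Lemma \ref{LemB} in case (i)}
Generic vanishing of a class is preserved by extension of the ground field, so we may assume that $K$ is complete. The crystalline cohomology of an abelian variety is torsion-free, and there are non-zero $3$-forms because $g\geq3$. It remains to apply the following theorem with $\ell=2$ and $m=3$, as in \cite{To16}.

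\begin{fact}[{\cite[Thm.~1.2]{BE}}]
Let $K$ be a complete discretely valued field of characteristic $0$, with perfect residue field of characteristic $\ell>0$. Let $Y$ be a smooth projective variety over $K$ with good ordinary reduction $Y_0$. Assume that the crystalline cohomology of $Y_0$ is torsion-free and that $Y_0$ carries a non-zero regular $m$-form. Then some class in $\SH^m(Y_{\bar K},\Z/\ell)$ is non-zero at the generic point.
\end{fact}

\subsubsection{Semi-abelian varieties}
For case (ii) we take residues along the toric part of the reduction, in the manner of Gabber's appendix to \cite{CT}.

Let $G$ be a semi-abelian variety over an algebraically closed field $\kappa$ of characteristic $\neq2$. The $G[2]$-torsor $[2]:G\to G$ defines a map $\Hom(G[2],\F_2)\to\SH^1(G)$. Say that $G$ satisfies $(P_n)$ if some product of $n$ classes in its image is non-zero in $\SH^n(\kappa(G))$.

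\begin{lemma}\label{Lem:Semiabelian}
Assume that $G$ has dimension $g\geq 3$, toric rank $r$ and abelian part $B$, where either $r\geq2$, or $r=1$ and $\rho(B)<b_2(B)$. Then $G$ satisfies $(P_3)$.
\end{lemma}

\begin{proof}
Consider an extension $1\to\G_m\to G'\to G''\to1$ of semi-abelian varieties. We show that $(P_n)$ for $G''$ implies $(P_n)$ and $(P_{n+1})$ for $G'$. The generic fibre of $G'\to G''$ is $\Spec\,\kappa(G'')[s,s^{-1}]$. Let $x\in\Hom(G'[2],\F_2)$ be non-trivial on $\G_m[2]$. Its class is non-trivial on the geometric generic fibre, so on the generic fibre it is the Kummer class of $cs$ for some $c\in\kappa(G'')^\times$. For $y\in\SH^n(\kappa(G''))$, the residue of $xy$ at $s=0$ is $y$. So if $y\neq0$, both $xy$ and $y$ are non-zero over $\kappa(G')$.

Now $B$ always satisfies $(P_0)$, which settles the case $r\geq3$. If $r=2$, then $B\neq0$ satisfies $(P_1)$. If $r=1$, the Kummer sequence and the injectivity of $\mathrm{Br}(B)\to\mathrm{Br}(\kappa(B))$ give $N^1\SH^2(B)=\mathrm{NS}(B)/2$. This is a proper subspace of $\SH^2(B)=\bigwedge^2\SH^1(B)$, so $B$ satisfies $(P_2)$.
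\end{proof}

\subsubsection{Proof of Lemma \ref{LemB} in case (ii)}
Extend the valuation to $\bar K$. Its ring $\bar O$ is henselian, its residue field $\kappa$ is algebraically closed, and its value group is divisible. Let $\cG$ be the semi-abelian model of $\bar A$ over $\bar O$, with special fibre $G$. Reduction identifies the subgroup $\cG[2](\bar O)\subset V$ with $G[2]$.

Since $\cG$ is smooth, its local ring at the generic point of $G$ is a valuation ring of $\bar K(\bar A)$, with the same value group as $\bar O$ and with residue field $\kappa(G)$. Let $\cO$ be its henselization and $F$ the fraction field of $\cO$. The value group is divisible and the residue characteristic is not $2$, so the inertia group of $F$ has order prime to $2$. Hence inflation is an isomorphism
\begin{equation}\label{Eq:Inflation}
\SH^*(\kappa(G))\xrightarrow{\ \sim\ }\SH^*(F).
\end{equation}

The morphism $[2]:\cG\to\cG$ is \'etale, separated and quasi-finite. The finite part of its pull-back to $\Spec(\cO)$ is a $G[2]$-torsor lifting the generic fibre of $[2]:G\to G$. Over $F$, the $V$-torsor $[2]:\bar A\to\bar A$ is induced from this $G[2]$-torsor. So the image in $\SH^1(F)$ of $x\in V^\vee=\SH^1(\bar A)$ corresponds, under (\ref{Eq:Inflation}), to the class of $x|_{G[2]}$.

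The restriction $V^\vee\to\Hom(G[2],\F_2)$ is surjective. By Lemma \ref{Lem:Semiabelian}, some product of three elements of $V^\vee$ is therefore non-zero in $\SH^3(F)$. It is then non-zero in $\SH^3(\bar K(\bar A))$. \qed

\medskip
\noindent This completes the proof of Theorem \ref{ThB}.

\section{Specialization}\label{Sec:Spec}

\noindent We use the following standard fact \cite[\S 7.4, \S 9.2, \S 9.4]{BLR}. If a curve has stable reduction $C_0$, its Jacobian has semi-abelian reduction. The toric rank is the first Betti number of the dual graph of $C_0$, and the abelian part is the Jacobian of the normalization of $C_0$.

\subsection{Curves of arbitrary genus}

\subsubsection{Curves satisfying the criterion}

\begin{lemma}\label{Lem:Exist}
Let $K_0$ be $\Q$, or $\F_p(t)$ with $p$ odd, and let $g\geq3$. There are a finite extension $K/K_0$ and a smooth projective curve of genus $g$ over $K$ whose Jacobian satisfies the assumptions of Theorem \ref{ThB}.
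\end{lemma}

\begin{proof}
Let $H_g$ be the scheme of tricanonically embedded stable curves of genus $g$. It is smooth over $\Z$. Over a field of characteristic $\neq2$, the $\Sp_{2g}(\F_2)$-torsor of level $2$ structures over the locus of smooth curves is irreducible \cite[\S 1, \S 5]{DM}.

Fix a finite place $v$ of $K_0$ of odd residue characteristic, with local ring $O_v\subset K_0$ and residue field $\F_v$. Let $x_0\in H_g(\F_v)$ represent a curve obtained by gluing copies of $(\PP^1;0,1,\infty)$ along a connected trivalent graph with first Betti number $g$. Choose an affine neighbourhood $\mathcal U$ of $x_0$ in $H_{g,O_v}$ with an \'etale morphism $h:\mathcal U\to\mathbb A^N_{O_v}$. There is a dense open subset $Z\subset\mathbb A^N_{K_0}$ such that $U:=h^{-1}(Z)$ is finite over $Z$ and parametrizes smooth curves. Let $U'\to U$ be the torsor of level $2$ structures. Then $U'\to Z$ is a connected finite \'etale cover.

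By Hilbert irreducibility with approximation (\cite{Ek}, \cite[Lemma~3.4]{Ge}), the points $b\in Z(K_0)$ for which $U'_b$ is connected are $v$-adically dense. Choose one which is $v$-integral and reduces to $h(x_0)$. Then $U_b=\Spec(K)$ for a field $K$, and the Jacobian $J$ of the corresponding curve has surjective representation $\pi_1(K)\to\Sp(J[2])$.

By Hensel's lemma, $x_0$ lifts to a point of $\mathcal U$ above $b$ with values in the completion of $O_v$. This defines a place of $K$ above $v$ at which $J$ has semi-abelian reduction of toric rank $g$.
\end{proof}

\subsubsection{Proof of Theorem \ref{ThA}}
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) follow from (\ref{Eq:Implications}).

If (4) fails, then $g\geq3$ and $k$ contains an algebraic closure of $\Q$ or of $\F_p(t)$. So (3) fails, by Lemma \ref{Lem:Exist} and Theorem \ref{ThB}.

The implication (4) $\Rightarrow$ (1) combines known results. Let $J$ be the Jacobian of a curve $C$ of genus $g$. By \cite[\S 3]{BdGF}, building on \cite{MP}, the Chern character of the Poincar\'e bundle is integral as soon as the $1$-cycle $\Gamma:=\theta^{g-1}/(g-1)!$ is integral. In that case $\Four(J)$ holds. The integrality of $\Gamma$ is clear if $g\leq2$. In general, $\Gamma$ is the component $[C]_{(0)}$ of $[C]$ in the Beauville decomposition \cite{B83}, \cite{B86}. Over the algebraic closure of a finite field, all the other components vanish \cite[\S 7]{Ku}, so $\Gamma=[C]$ is integral. \qed

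\subsection{Plane quartics}

\subsubsection{Nodal reduction}
For a prime $p$, let $\Sigma_p$ be the set of ternary quartic forms over $\F_p$ with the following properties: the curve they define is geometrically irreducible, its only singularity is one node, and the Jacobian $B$ of its normalization satisfies $\rho(B)<b_2(B)$.

\begin{lemma}\label{Lem:Count}
There is a constant $c>0$ such that $|\Sigma_p|\geq cp^{14}$ for all large $p$.
\end{lemma}

\begin{proof}
Let $p\geq17$. Let $f$ be a binary sextic form over $\F_p$ which is the product of a linear form and an irreducible quintic. There are $\gg p^7$ such forms. Let $D$ be the genus $2$ curve $w^2=f$, with Jacobian $B$.

Frobenius acts on $B[2]\simeq\F_2^4$ with order $5$, so its trace $a\in\Z$ on the Tate module is odd. Since $|a|\leq4\sqrt p<p$, we get $p\nmid a$. If $\rho(B)=b_2(B)$, the product of any two of the four Frobenius eigenvalues would be $p$ times a root of unity. All eigenvalues would then have $p$-adic valuation $1/2$, and $p$ would divide $a$. Thus $\rho(B)<b_2(B)$.

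By the Weil bound, $f$ is a non-zero square at $\gg p$ points of $\PP^1(\F_p)$. So there are $\gg p^3$ binary quadratic forms $q_2$ vanishing exactly at two of these points. For each of them, at least $p^2$ cubic forms $q_3$ satisfy $q_3^2\equiv f\bmod q_2$. Define $q_4$ by $f=q_3^2-4q_2q_4$, and consider the quartic
$$z^2q_2(x,y)+zq_3(x,y)+q_4(x,y).$$
It has a node at $(0:0:1)$. As $q_2$ and $q_3$ are coprime, its blow-up at this point is a finite double cover of $\PP^1$ with discriminant $f$, that is, the curve $D$. So the quartic lies in $\Sigma_p$.

We have found $\gg p^{12}$ distinct elements of $\Sigma_p$ with node at $(0:0:1)$. Letting the node vary in $\PP^2(\F_p)$ gives the result.
\end{proof}

\subsubsection{Proof of Corollary \ref{Cor}}
(1) The monodromy group of the family of smooth plane quartics, acting on the $2$-torsion of the Jacobian, is $\Sp_6(\F_2)$ \cite{Ha}. Thin sets have density $0$ \cite[\S 3.4]{Se}. So, for a set of forms of density $1$, the curve is smooth and $\pi_1(\Q)\to\Sp(J[2])$ is surjective.

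By the Chinese remainder theorem, the forms whose reduction lies outside $\Sigma_p$ for every odd prime $p\leq P$ have density
$$\prod_{2<p\leq P}\big(1-|\Sigma_p|\,p^{-15}\big).$$
By Lemma \ref{Lem:Count}, this tends to $0$ as $P\to\infty$. Hence a set of forms of density $1$ also satisfies condition (ii) of Theorem \ref{ThB} at some odd prime, and Theorem \ref{ThB} applies.

\medskip
\noindent (2) Zywina \cite{Zy} shows that this curve has good reduction at $2$, and that the Galois representation on the torsion of its Jacobian has image $\mathrm{GSp}_6(\widehat\Z)$. In characteristic $2$, the Hasse--Witt matrix of a smooth quartic $\sum c_{ijl}x^iy^jz^l$ is given by its coefficients, and here it is
$$\begin{pmatrix}c_{211}&c_{301}&c_{310}\\c_{031}&c_{121}&c_{130}\\c_{013}&c_{103}&c_{112}\end{pmatrix}=\begin{pmatrix}0&0&1\\1&0&1\\1&1&1\end{pmatrix}.$$
This matrix is invertible, so the reduction at $2$ is ordinary. Theorem \ref{ThB} applies with condition (i). \qed

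\begin{thebibliography}{HHLMMM}

\bibitem[B83]{B83} A. Beauville, \emph{Quelques remarques sur la transformation de Fourier dans l'anneau de Chow d'une vari\'et\'e ab\'elienne}, in Algebraic Geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983, 238--260.

\bibitem[B86]{B86} A. Beauville, \emph{Sur l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Math. Ann. 273 (1986), 647--651.

\bibitem[BdGF]{BdGF} T. Beckmann and O. de Gaay Fortman, \emph{Integral Fourier transforms and the integral Hodge conjecture for one-cycles on abelian varieties}, Compos. Math. 159 (2023), 1188--1213.

\bibitem[BE]{BE} S. Bloch and H. Esnault, \emph{The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. 304 (1996), 303--314.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[Co]{Co} A. Collino, \emph{Poincar\'e's formulas and hyperelliptic curves}, Atti Accad. Sci. Torino 109 (1975), 89--101.

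\bibitem[CT]{CT} J.-L. Colliot-Th\'el\`ene, \emph{Exposant et indice d'alg\`ebres simples centrales non ramifi\'ees}, with an appendix by O. Gabber, Enseign. Math. 48 (2002), 127--146.

\bibitem[CTSS]{CTSS} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and C. Soul\'e, \emph{Torsion dans le groupe de Chow de codimension deux}, Duke Math. J. 50 (1983), 763--801.

\bibitem[DM]{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969), 75--109.

\bibitem[Ek]{Ek} T. Ekedahl, \emph{An effective version of Hilbert's irreducibility theorem}, in S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Progr. Math. 91, Birkh\"auser, 1990, 241--249.

\bibitem[EGFS]{EGFS} P. Engel, O. de Gaay Fortman and S. Schreieder, \emph{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.

\bibitem[ES]{ES} P. Engel and S. Schreieder, \emph{On the degree of subvarieties on abelian varieties}, arXiv:2606.31894.

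\bibitem[Es]{Es} H. Esnault, \emph{Some elementary theorems about divisibility of $0$-cycles on abelian varieties defined over finite fields}, Int. Math. Res. Not. 2004, no. 19, 929--935.

\bibitem[Ge]{Ge} W.-D. Geyer, \emph{Galois groups of intersections of local fields}, Israel J. Math. 30 (1978), 382--396.

\bibitem[Ha]{Ha} J. Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. 46 (1979), 685--724.

\bibitem[HHLMMM]{HHLMMM} J. Hasan, H. Hassan, M. Lin, M. Manivel, L. McBeath and B. Moonen, \emph{Integral aspects of Fourier duality for abelian varieties}, arXiv:2407.06184.

\bibitem[Ka]{Ka} B. Kahn, \emph{Divided powers on abelian varieties}, arXiv:2602.11135.

\bibitem[Ku]{Ku} K. K\"unnemann, \emph{A Lefschetz decomposition for Chow motives of abelian schemes}, Invent. Math. 113 (1993), 85--102.

\bibitem[MP]{MP} B. Moonen and A. Polishchuk, \emph{Divided powers in Chow rings and integral Fourier transforms}, Adv. Math. 224 (2010), 2216--2236.

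\bibitem[Mo]{Mo} S. Morita, \emph{The extension of Johnson's homomorphism from the Torelli group to the mapping class group}, Invent. Math. 111 (1993), 197--224.

\bibitem[Mu]{Mu} D. Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[Sc]{Sc} C. Schoen, \emph{Complex varieties for which the Chow group mod $n$ is not finite}, J. Algebraic Geom. 11 (2002), 41--100.

\bibitem[Se]{Se} J.-P. Serre, \emph{Topics in Galois theory}, Jones and Bartlett, 1992.

\bibitem[To16]{To16} B. Totaro, \emph{Complex varieties with infinite Chow groups modulo $2$}, Ann. of Math. 183 (2016), 363--375.

\bibitem[To21]{To21} B. Totaro, \emph{The integral Hodge conjecture for $3$-folds of Kodaira dimension zero}, J. Inst. Math. Jussieu 20 (2021), 1697--1717.

\bibitem[Zy]{Zy} D. Zywina, \emph{An explicit Jacobian of dimension $3$ with maximal Galois action}, arXiv:1508.07655.

\end{thebibliography}

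\end{document}
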